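\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb, amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\op}{\mathrm{op}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\av}{\mathcal{A}}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{quotedtheorem}{Theorem}
\renewcommand{\thequotedtheorem}{\Alph{quotedtheorem}}
\newtheorem{theorem}{Theorem}

\begin{document}

\title[Petty's conjecture for pinched norms]{Petty's conjecture for pinched norms and equilateral sets in subspaces of $L_p$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46B04; Secondary 46B07, 46B20, 52A21}

\begin{abstract}
Petty conjectured that every $n$-dimensional normed space contains $n+1$ equidistant points. We prove this when the Hessian of $\frac12\norm{x}^2$ stays within $c/\sqrt{\log n}$ of the identity. If the Hessian is uniformly Lipschitz, the neighbourhood does not depend on $n$ at all. The theorem of Brass and Dekster needs Banach--Mazur distance at most $1+1/n$ from $\ell_2^n$. The method also bounds the equilateral number of any space from below in terms of its modulus of smoothness and its Euclidean subspaces. For subspaces of $L_p$, $2\le p<\infty$, it gives the conjecture up to a power of $\log n$. The conjecture for arbitrary norms is not settled here.
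\end{abstract}
\maketitle

\section{Notation}
The letters $c,C$ stand for positive absolute constants and $c_p,C_p$ for positive constants depending on $p$. They may change from line to line, while numbered constants are fixed. Normed spaces are real and have finite dimension at least $2$. We write $e(X)$ for the maximum number of equidistant points in $X$, and $d(X,Y)$ for the Banach--Mazur distance. Let $k(X)$ be the largest $k$ such that some subspace of $X$ is at distance at most $2$ from $\ell_2^k$. The modulus of smoothness of $X$ is
\[
\rho_X(t)=\sup\Bigl\{\tfrac12\bigl(\norm{x+ty}+\norm{x-ty}\bigr)-1:\ \norm{x}=\norm{y}=1\Bigr\}.
\]

On $\R^n$ the Euclidean norm is $\abs{\cdot}$, and $\Omega=\{z:1\le\abs{z}\le2\}$. The operator and Hilbert--Schmidt norms are $\norm{\cdot}_\op$ and $\norm{\cdot}_\HS$. Hessians $D^2f$ are measured in the operator norm. A norm on $\R^n$ is \emph{$\eps$-pinched} if $\frac12\norm{z}^2-\frac12\abs{z}^2$ has an $\eps$-Lipschitz gradient. For a smooth norm this says that the eigenvalues of the Hessian of $\frac12\norm{z}^2$ lie in $[1-\eps,1+\eps]$.

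\section{The main theorems}
Petty's conjecture states that $e(X)\ge n+1$ whenever $\dim X=n$. It has been proved for $n\le3$ \cite{Petty}, for $n=4$ \cite{Makeev}, and recently for $n=5$ by Yang and by Chalmers (see \cite{Yang}). In higher dimensions it is known for special classes \cite{Kobos,Frankl}. Swanepoel and Villa \cite{SV} proved it for all $X$ with $d(X,\ell_\infty^n)\le3/2$. The corresponding neighbourhood of Euclidean space shrinks with the dimension:

\begin{quotedtheorem}[Brass \cite{Brass}, Dekster \cite{Dekster}]\label{bd}
If $d(X,\ell_2^n)\le1+1/n$, then $e(X)\ge n+1$.
\end{quotedtheorem}

We show that it hardly shrinks, or does not shrink at all, once closeness is measured by second derivatives.

\begin{theorem}\label{pinched}
Let $Y$ be $\R^n$ with an $\eps$-pinched norm, and let $d(X,Y)\le1+c/n$. Then $e(X)\ge n+1$ in each of the following cases.
\begin{enumerate}
\item[(i)] $\eps\le c/\sqrt{\log n}$.
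\item[(ii)] The Hessian of $\frac12\norm{z}_Y^2$ exists for $z\ne0$, is $K$-Lipschitz on the Euclidean unit sphere, and $\eps\le c/\sqrt{\log(2+K)}$.
\end{enumerate}
\end{theorem}

Theorem~\ref{bd} and Milman's form of Dvoretzky's theorem give $e(X)\ge c\,k(X)^{1/3}$ for every $X$. This is the Euclidean half of the proof in \cite{SV} that $e(X)\ge e^{c\sqrt{\log n}}$. We replace it by the following.

\begin{theorem}\label{smooth}
If $k=k(X)\ge2$, then
\[
e(X)\ge \frac{c}{\rho_X\bigl(\log k/\sqrt{k}\bigr)}.
\]
\end{theorem}

Since $\rho_X(t)\le t$, every space has $e(X)\ge c\sqrt{k}/\log k$. If $\rho_X(t)\le(St)^2$, then $e(X)\ge ck/(S\log k)^2$, which is best possible up to the logarithm, as $\ell_2^k$ shows. For spaces with bounded cotype $2$ constant, $k$ is proportional to $\dim X$ \cite{FLM}. Subspaces of $L_p$ are treated in Section~\ref{Lp}.

As in \cite{Brass}, we look for the Euclidean Gram matrix of the simplex as a fixed point. The size $1/n$ in Theorem~\ref{bd} comes from the worst case, in which the errors on all the edges conspire to make this matrix indefinite. To exclude this we rotate the simplex at random and modify the fixed point map so that it becomes a contraction. Its fixed point is then a Lipschitz function of the rotation, with a distribution that is symmetric in the vertices. These two properties force the fixed point to lie where the map was not modified. The outcome is the next theorem, from which all our results are derived.

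\begin{theorem}\label{key}
There is an absolute constant $c_0>0$ with the following property. Let $n\ge3$, and let $\varphi:\R^n\to\R$ be an even function with $\varphi(0)=0$ and with an $\eps$-Lipschitz gradient. Assume that either
\begin{enumerate}
\item[(i)] $\eps\le c_0/\sqrt{\log n}$, or
\item[(ii)] $D^2\varphi$ is $K$-Lipschitz on $\R^n$ and $\eps\le c_0/\sqrt{\log(2+K)}$.
\end{enumerate}
Then there are random points $x_1,\dots,x_{n+1}\in\R^n$ such that:
\begin{enumerate}
\item[(a)] For all $i,j$, all $\theta\in\R^n$ and all $s>0$,
\[
\Prob\bigl(\abs{\ip{x_i-x_j}{\theta}}>s\abs{\theta}/\sqrt n\bigr)\le2e^{-cs^2}.
\]
\item[(b)] With probability at least $3/4$ the following holds. Let $0<\delta\le1/4$, and let $r$ be an even continuous function on $\Omega$ with $\abs{r(z)}\le\delta/(4n)$ whenever $z$ is within distance $\delta$ of some $x_i-x_j$. Then there are $y_1,\dots,y_{n+1}$ whose differences $y_i-y_j$, $i\ne j$, lie in $\Omega$ and all give the same value to the function $\frac12\abs{z}^2+\varphi(z)+r(z)$.
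\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{pinched}]
We may take $n\ge3$ and $\norm{z}_Y\le\norm{z}_X\le(1+c/n)\norm{z}_Y$. Put
\[
\varphi(z)=\tfrac12\norm{z}_Y^2-\tfrac12\abs{z}^2,\qquad r(z)=\tfrac12\norm{z}_X^2-\tfrac12\norm{z}_Y^2 .
\]
For small $c$ we have $\abs{r}\le1/(16n)$ on $\Omega$. Case (i) is now Theorem~\ref{key}(b) with $\delta=1/4$. In case (ii), first multiply $\varphi$ by $\chi(\abs{z})$, where $\chi$ is a fixed smooth function equal to $0$ on $[0,\frac12]$ and to $1$ on $[1,\infty)$. This changes nothing on $\Omega$. By homogeneity, the Hessian of the product is bounded by $C\eps$ and is $C(K+\eps)$-Lipschitz on $\R^n$, so Theorem~\ref{key} applies again.
\end{proof}

For Theorem~\ref{smooth} we need the standard properties of $\rho_X$.

\begin{quotedtheorem}[{see \cite{Figiel} and \cite[\S1.e]{LT}}]\label{figiel}
The function $\rho_X$ is increasing, $\sqrt{1+t^2}-1\le\rho_X(t)\le t$, and $\rho_X(s)/s^2\le C\rho_X(t)/t^2$ for $0<t\le s$.
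\end{quotedtheorem}

\begin{proof}[Proof of Theorem~\ref{smooth}]
Passing to a subspace, assume that $X=(\R^k,\norm{\cdot})$ with $\frac12\abs{x}\le\norm{x}\le\abs{x}$. Put $t=\log k/\sqrt k$ and $\rho=\rho_X(t)$, so that $t^2/3\le\rho\le t$. Let $n=\lfloor c_1/\rho\rfloor$, where $c_1$ is a small constant. We show that $e(X)\ge n+1$. We may assume that $k$ is large and $n\ge3$, since otherwise the theorem follows by decreasing $c$.

\emph{Smoothing.} Let $F=\frac12\norm{\cdot}^2$. For $x\neq0$ and $s=\norm{y}/\norm{x}$, the numbers $\norm{x\pm y}$ have sum at most $2\norm{x}(1+\rho_X(s))$ and differ by at most $2\norm{y}$. Theorem~\ref{figiel} gives $\rho_X(s)\le\rho(1+Cs^2/t^2)$. Hence
\begin{equation}\label{second}
\begin{split}
F(x+y)+F(x-y)-2F(x)&\le2\norm{x}^2\rho_X(s)+2\norm{y}^2\\
&\le2\rho\abs{x}^2+\tfrac14\Lambda\abs{y}^2,
\end{split}
\end{equation}
where $\Lambda=C\rho/t^2\ge2$.

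In the manner of Lasry and Lions \cite{LL}, let $F_1$ be the infimum of all quadratic polynomials $q\ge F$ with Hessian $\frac12\Lambda I$. It is even and $2$-homogeneous, and $F_1-\frac14\Lambda\abs{x}^2$ is concave. It is also convex: if $q_1,q_2$ are admissible, then so is $\frac12q_1(\cdot+y)+\frac12q_2(\cdot-y)$, by the convexity of $F$. If $v$ is a subgradient of $F$ at $x$, then $F(x+y)-F(x)-\ip{v}{y}$ is at most the left side of \eqref{second}. So $F\le F_1\le F+2\rho\abs{x}^2$.

Now let $G(x)=\E F_1(x+k^{-3}Wx)$, where $W$ is a $k\times k$ matrix of independent standard Gaussians. Then $G$ is even, convex and $2$-homogeneous. Since $Wx$ is Gaussian with covariance $\abs{x}^2I$, we may differentiate the Gaussian density. This shows that $G$ is smooth away from $0$, with third derivatives at most $k^C$ on the unit sphere. Moreover,
\begin{equation}\label{G}
0\le D^2G\le\Lambda I,\qquad 0\le G-F\le3\rho\abs{x}^2,\qquad\abs{\nabla G(x)}\le C\abs{x}.
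\end{equation}

\emph{A random subspace.} Let $\Gamma$ be a $k\times n$ matrix with independent $N(0,1/k)$ entries. Fix unit vectors $z,v\in\R^n$ and write $v=\alpha z+\beta v'$ with $v'$ a unit vector orthogonal to $z$. Then $Z=\Gamma z$ and $V=\Gamma v'$ are independent. With $H=D^2G(Z)$, homogeneity gives
\begin{equation}\label{three}
\ip{H\Gamma v}{\Gamma v}=2\alpha^2G(Z)+2\alpha\beta\ip{\nabla G(Z)}{V}+\beta^2\ip{HV}{V}.
\end{equation}
Let $\lambda=2\E G(Z)\in[\frac14,8]$. Let $u\ge1$ be such that $\eta=\sqrt{\Lambda u/k}$ is smaller than a suitable absolute constant. Each of the estimates below fails with probability at most $Ce^{-u}$.

By Gaussian concentration, $\abs{Z}\le2$, $\abs{2G(Z)-\lambda}\le C\eta$ and $\abs{\ip{\nabla G(Z)}{V}}\le C\eta$. To estimate $T=\tr H/k$ we use a change of variables in the spirit of Ramer \cite{Ramer}. For $\abs{s}\le1/(2\Lambda)$ the map $x\mapsto x+s\nabla G(x)$ is a bi-Lipschitz bijection of $\R^k$, so
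\[
\E\Bigl[\det(I+sH)\exp\bigl(-2ksG(Z)-\tfrac12ks^2\abs{\nabla G(Z)}^2\bigr)\Bigr]=1 .
\]
Also $\log\det(I+sH)\ge s\tr H-s^2\tr H^2\ge kT(s-s^2\Lambda)$. Markov's inequality with $s=\pm\eta/\Lambda$ gives $\abs{T-2G(Z)}\le\eta T+C\eta$, and so $\abs{T-\lambda}\le C\eta$. Finally, conditionally on $Z$, the tail bound for Gaussian quadratic forms \cite[Lemma~1]{LM} gives
\[
\abs{\ip{HV}{V}-T}\le\frac{2\sqrt u\,\norm{H}_\HS+2\Lambda u}{k}\le C\eta,
\]
because $\norm{H}_\HS^2\le\Lambda kT$. Therefore \eqref{three} differs from $\lambda$ by at most $C\eta$.

Take $u=Cn\log k$, so that $\eta^2\le Cc_1/\log k$, and let $z,v$ run through a $k^{-C}$-net of the sphere. With probability at least $1/2$ all singular values of $\Gamma$ lie in $[\frac12,2]$, and then \eqref{three} is a $k^C$-Lipschitz function of $(z,v)$. Hence for some such $\Gamma$ the last estimate holds for all unit vectors $z,v$. This means that
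\[
\varphi(z)=G(\Gamma z)/\lambda-\tfrac12\abs{z}^2
\]
has a $C\eta$-Lipschitz gradient. By \eqref{G}, the function $r(z)=(F-G)(\Gamma z)/\lambda$ satisfies $\abs{r}\le C\rho\le Cc_1/n$ on $\Omega$. If $c_1$ is small, Theorem~\ref{key} with $\delta=1/4$ gives $n+1$ points $\Gamma y_i$ that are equidistant in $X$.
\end{proof}

We come to Theorem~\ref{key}. Besides Brouwer's theorem it uses two classical facts.

\begin{quotedtheorem}[Kirszbraun \cite{Kirszbraun}]\label{kirsz}
A Lipschitz map from a subset of a Euclidean space to a Euclidean space extends to the whole space with the same Lipschitz constant.
\end{quotedtheorem}

\begin{quotedtheorem}[{Gromov--Milman, see \cite[Ch.~6]{MS}}]\label{conc}
Let $f:SO(n)\to\R$ be $L$-Lipschitz for $\norm{\cdot}_\HS$. Then, for Haar measure,
$\Prob(\abs{f-\E f}>t)\le2e^{-cnt^2/L^2}$.
\end{quotedtheorem}

Suppose that $Z$ maps $SO(n)$ to matrices with at most $n+1$ rows and columns, has mean zero, and is $L$-Lipschitz for $\norm{\cdot}_\HS$. Applying Theorem~\ref{conc} to $\ip{Zu}{v}$, with $u,v$ in $\frac14$-nets of the spheres, we get
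\begin{equation}\label{net}
\Prob\bigl(\norm{Z}_\op>C_1L\sqrt s\bigr)\le e^{-sn}\qquad(s\ge1),
\end{equation}
where $C_1\ge1$ is absolute.

\begin{proof}[Proof of Theorem~\ref{key}]
Let $m=n+1$ and $\kappa=1/(16C_1)$. We identify an $m$-tuple of points with the $n\times m$ matrix $x$ that has them as columns. Lipschitz constants of maps between matrices refer to $\norm{\cdot}_\HS$.

\emph{The fixed point equation.} Let $P$ be the orthogonal projection of $\R^m$ onto $(1,\dots,1)^\perp$. Let $\mathcal S$ be the space of symmetric matrices $B$ with $B=PBP$ and $\tr B=0$, and let $\mathcal B=\{B\in\mathcal S:\norm{B}_\op\le\frac12\}$. For $B\in\mathcal B$ put $A(B)=(P+B)^{1/2}$. The identity $A(A-A')+(A-A')A'=B-B'$ shows that $B\mapsto A(B)$ is $1/\sqrt2$-Lipschitz on $\mathcal B$.

Fix an $n\times m$ matrix $J$ with $J^{\mathsf T}J=P$, and let $U=OJ$ with $O$ Haar distributed in $SO(n)$. The columns of $x=UA(B)$ satisfy $\abs{x_i}\le2$ and
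\[
\abs{x_i-x_j}^2=2+\ip{B(e_i-e_j)}{e_i-e_j}\in[1,3]\qquad(i\ne j).
\]
For an even function $\psi$, let $\Phi$ be the matrix with zero diagonal and other entries $\psi(x_i-x_j)$. Let $\Psi_\psi(x)=P\Phi P-\tau P$ be its orthogonal projection onto $\mathcal S$, where $\tau=\tr(P\Phi P)/n$. Then
\[
\ip{\Psi_\psi(x)(e_i-e_j)}{e_i-e_j}=-2\psi(x_i-x_j)-2\tau .
\]
Consequently,
\begin{equation}\label{fixed}
B=\Psi_\psi(UA(B))\quad\Longrightarrow\quad\tfrac12\abs{x_i-x_j}^2+\psi(x_i-x_j)=1-\tau\quad(i\ne j).
\end{equation}

\emph{A set on which $\Psi_\varphi$ contracts.} For $w\in\R^n$ put
\[
M(w,x)=\bigl[\nabla\varphi(w-x_1),\dots,\nabla\varphi(w-x_m)\bigr]P,\qquad
\mu(x)=\sup_{\abs{w}\le2}\norm{M(w,x)}_\op .
\]
Both are $\eps$-Lipschitz in $x$. Let $\mathcal G$ be the set of all $x$ with $\max_i\abs{x_i}\le2$ and $\mu(x)\le\kappa$. It contains $0$.

Let $x,x'\in\mathcal G$. Since $\varphi$ is even and $\varphi(0)=0$, the difference of the corresponding matrices $\Phi$ is $D_1+D_2^{\mathsf T}$, where
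\begin{align*}
D_1(i,j)&=\varphi(x_i-x_j)-\varphi(x_i'-x_j),\\
D_2(i,j)&=\varphi(x_i-x_j')-\varphi(x_i'-x_j').
\end{align*}
The $i$th row of $D_1P$ is the average of $(x_i-x_i')^{\mathsf T}M(w,x)$ over $w$ in the segment $[x_i,x_i']$. So $\norm{D_1P}_\HS\le\kappa\norm{x-x'}_\HS$. The same holds for $D_2P$, with $M(w,x')$ in place of $M(w,x)$. Thus $\Psi_\varphi$ is $2\kappa$-Lipschitz on $\mathcal G$.

By Theorem~\ref{kirsz}, the restriction of $\Psi_\varphi$ to $\mathcal G$ has a $2\kappa$-Lipschitz extension $\widetilde\Psi$ to all $n\times m$ matrices, with values in $\mathcal S$. The set $\mathcal G$ is invariant under permutations of the columns. Averaging over them, we may assume that $\widetilde\Psi(x\pi)=\pi^{\mathsf T}\widetilde\Psi(x)\pi$ for every permutation matrix $\pi$.

\emph{The random points.} Let $\Pi:\mathcal S\to\mathcal B$ be the nearest point map for $\norm{\cdot}_\HS$. For each $U$ the map
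\[
B\mapsto\Pi\widetilde\Psi(UA(B))
\]
is a contraction of $\mathcal B$. Let $B(U)$ be its unique fixed point, and define $x=x(U)=UA(B(U))$. For two rotations $O,O'$ we have $\norm{B-B'}_\HS\le2\kappa\norm{x-x'}_\HS$ and
\[
\norm{x-x'}_\HS\le\sqrt{3/2}\,\norm{O-O'}_\HS+\norm{B-B'}_\HS .
\]
Hence $x$ is a $2$-Lipschitz function of $O$.

Uniqueness of the fixed point gives $x(U\pi)=x(U)\pi$. If $\pi$ is even, then $U\pi=O(J\pi J^{\mathsf T})J$ has the same distribution as $U$. So the distribution of $x$ is invariant under even permutations of its columns. As $m\ge4$, these act $2$-transitively. It follows that
\begin{equation}\label{means}
\E(x_i-x_j)=0,\qquad\E M(w,x)=0\quad(w\in\R^n),\qquad\E\widetilde\Psi(x)=0 .
\end{equation}
For the last equality, note that an invariant matrix has equal diagonal entries and equal off-diagonal entries, and the only such matrix in $\mathcal S$ is $0$. Part (a) follows from \eqref{means} and Theorem~\ref{conc}.

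\emph{The modifications are inactive.} By \eqref{net} and \eqref{means}, with probability at least $1-e^{-n}$,
\begin{equation}\label{good1}
\norm{\widetilde\Psi(x)}_\op\le4C_1\kappa=\tfrac14 .
\end{equation}
We claim that if $c_0$ is small, then with probability at least $1-2e^{-n}$,
\begin{equation}\label{good2}
\mu(x)\le\kappa/2 .
\end{equation}
For fixed $w$, the matrix $M(w,x)$ has mean zero and is $2\eps$-Lipschitz in $O$. For $0<\sigma\le1$ the ball $\{\abs{w}\le2\}$ has a $\sigma$-net with at most $(5/\sigma)^n$ points.

In case (i) take $\sigma=m^{-1/2}$. By \eqref{net}, $\norm{M(w,x)}_\op\le C\eps\sqrt{\log n}$ on the whole net, with the required probability. Moving $w$ by at most $\sigma$ changes $M(w,x)$ by at most $\eps\sigma\sqrt m=\eps$. So $\mu(x)\le Cc_0$.

In case (ii), let $j_0\ge0$ be the least integer with $2^{-j_0}K\le\eps$. For each $j\ge j_0$ take a $2^{-j}$-net, and join each point $w$ of the next net to a point $w'$ of this one with $\abs{w-w'}\le2^{-j}$. The matrix $M(w,x)-M(w',x)$ has mean zero and is $2^{1-j}K$-Lipschitz in $O$. Apply \eqref{net} with $s=2j_0+5$ to the points of the first net, and with $s=2j+5$ to these differences. Summing along the chains, we get with the required probability
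\[
\mu(x)\le C\eps\sqrt{j_0+1}+C\sum_{j\ge j_0}2^{-j}K\sqrt{j+1}\le C\eps\sqrt{\log(2+K/\eps)} .
\]
The right side is at most $Cc_0+C\eps\sqrt{\log(1/\eps)}$, which is small with $c_0$. The claim is proved.

\emph{Conclusion.} With probability at least $1-3e^{-3}>3/4$, both \eqref{good1} and \eqref{good2} hold. Then $x\in\mathcal G$, and $B_0=B(U)$ satisfies $B_0=\Psi_\varphi(x)$ and $\norm{B_0}_\op\le\frac14$. Let $\delta$ and $r$ be as in (b), and put
\[
\mathcal D=\{B\in\mathcal S:\norm{B-B_0}_\HS\le\delta\}\subset\mathcal B .
\]
For $B\in\mathcal D$ and $y=UA(B)$ we have $\norm{y-x}_\HS\le\delta/\sqrt2$. So $y_i-y_j$ is within $\delta$ of $x_i-x_j$. Also $y\in\mathcal G$, because $\mu$ is $\eps$-Lipschitz and $\eps\le\kappa$. Therefore
\[
\norm{\Psi_\varphi(y)+\Psi_r(y)-B_0}_\HS\le2\kappa\delta+\frac{m\delta}{4n}\le\delta .
\]
By Brouwer's theorem, the map $B\mapsto\Psi_{\varphi+r}(UA(B))$ has a fixed point in $\mathcal D$. Now (b) follows from \eqref{fixed}.
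\end{proof}

\section{Subspaces of $L_p$}\label{Lp}
Chalmers proved Petty's conjecture for subspaces of $L_p$ with $2\le p\le4$ (see the introduction of \cite{Chalmers}). For $p>4$ an $N$-dimensional subspace may have $k(X)$ only of order $N^{2/p}$ \cite{FLM}, so Euclidean subspaces cannot give a nearly linear bound. However, part (a) of Theorem~\ref{key} lets us work with norms that are pinched only at typical points.

\begin{theorem}\label{Lpthm}
Let $X$ be an $N$-dimensional subspace of $L_p$, $1\le p<\infty$.
\begin{enumerate}
\item[(i)] If $p\ge2$, then $e(X)\ge c_pN/(\log N)^{p/2+2}$.
\item[(ii)] If $p<2$, then $e(X)\ge c_pN^{2/(4-p)}/(\log N)^{3}$.
\item[(iii)] If $\abs{p-2}\le c/(\log N)^{3/2}$, then $e(X)\ge N+1$.
\end{enumerate}
\end{theorem}

We combine the following two results, as Ball \cite{Ball} did for volume estimates.

\begin{quotedtheorem}[Lewis \cite{Lewis}]\label{lewis}
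Every $N$-dimensional subspace of $\ell_p^M$, $1\le p<\infty$, is isometric to $\R^N$ with $\norm{x}^p=\sum_la_l\abs{\ip{x}{\theta_l}}^p$, where $a_l>0$, $\abs{\theta_l}=1$ and $\sum_la_l\theta_l\theta_l^{\mathsf T}=I$.
\end{quotedtheorem}

\begin{quotedtheorem}[Brascamp--Lieb, in the geometric form of Barthe \cite{Barthe}]\label{bl}
Let $a_l,\theta_l$ be as above, let $\Gamma$ be an $N\times n$ matrix of independent standard Gaussians, and put $g_l=\Gamma^{\mathsf T}\theta_l$. For measurable $f:\R^n\to\R$ and a standard Gaussian vector $g$,
\[
\E\exp\sum_la_lf(g_l)\le\bigl(\E e^{f(g)}\bigr)^N .
\]
\end{quotedtheorem}

This is the geometric inequality for the subspaces $\theta_l\otimes\R^n$ of $\R^N\otimes\R^n$, written for Gaussian measure. Note that $\sum_la_l=N$.

\begin{proof}[Proof of Theorem~\ref{Lpthm}]
The space $X$ is a Banach--Mazur limit of subspaces of $\ell_p^M$, and a limit of equilateral sets of side $1$ is equilateral. So we may assume that $X$ is as in Theorem~\ref{lewis}.

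We begin with (iii), where we may take $N\ge3$. Let $h(t)=(t^2+N^{-6})^{p/2}$ and $\Theta(z)=\sum_la_lh(\ip{z}{\theta_l})$. For $\abs{t}\le3$ we have $\abs{h''(t)-2}\le C\abs{p-2}\log N$. Hence $\norm{D^2\Theta-2I}_\op\le C\abs{p-2}\log N$ for $\abs{z}\le3$. Take for $\varphi$ the function $\frac12(\Theta(z)-\Theta(0)-\abs{z}^2)$, cut off smoothly between $\abs{z}=2$ and $\abs{z}=3$. The function $r=\frac12(\norm{z}^p-\Theta(z))$ satisfies $\abs{r}\le1/(16N)$ on $\Omega$. Theorem~\ref{key} with $\delta=1/4$ gives (iii).

For (i) and (ii), let $N$ be large in terms of $p$ and put $L=\log N$.

\emph{Parameters.} If $p<2$, let
\begin{gather*}
n=\lfloor c_3N^{2/(4-p)}L^{-3}\rfloor,\qquad\tau^2=c_2/(nL),\\
h(t)=(t^2+\tau^2)^{p/2},\qquad w(t)=C_p(t^2+\tau^2)^{p/2-1},\qquad y(t)=0 .
\end{gather*}
If $p\ge2$, let
\begin{gather*}
n=\lfloor c_3NL^{-p/2-2}\rfloor,\qquad\tau=1/N,\qquad R=C_2\sqrt L,\\
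h(t)=(t^2+\tau^2)^{p/2}\chi(t/R),\qquad w(t)=C_p\min(1+\abs{t},R)^{p-2},\\
y(t)=(1+\abs{t})^p\,\mathbf 1_{\abs{t}>R} .
\end{gather*}
Here $\chi$ is a fixed smooth even function with values in $[0,1]$, equal to $1$ on $[-1,1]$ and to $0$ outside $[-2,2]$. The constants depend only on $p$. We choose $c_2$ small and $C_2$ large first, and $c_3$ last. In both cases
\begin{equation}\label{h}
\begin{gathered}
\abs{h^{(j)}(t)}\le w(t)(1+\abs{t})^{2-j}\quad(j=0,1,2),\\
\bigl|h(t)-\abs{t}^p\bigr|\le\tau^2w(t)+y(t),
\end{gathered}
\end{equation}
and $h''$ and $w$ are $N^{C_p}$-Lipschitz. With $b=\sup w$, the quantity
\[
\beta=bnL^3/N
\]
can be made smaller than any prescribed constant by taking $c_3$ small.

\emph{A random subspace.} With $\Gamma$ and $g_l$ as in Theorem~\ref{bl}, write $\av f=\frac1N\sum_la_lf(g_l)$. By that theorem, $\av f$ obeys the Chernoff bounds for an average of $N$ independent copies of $f(g)$.

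Fix $z,v\in\R^n$ with $\frac12\le\abs{z}\le3$ and $\abs{v}=1$. Let $f(g)$ be one of the four functions
\[
h^{(j)}(\ip{g}{z})\ip{g}{v}^j\quad(j=0,1,2),\qquad w(\ip{g}{z}) .
\]
By \eqref{h}, $\abs{f}\le Cw(T)(1+T^2+S^2)$, where $T=\ip{g}{z}$ and $S$ is a standard Gaussian independent of $T$. Since $\int_{-1}^1w\le C_pL$, this gives
\[
\E\abs{f}^q\le C_p^q\,q!\,L\,b^{q-1}\qquad(q=1,2,\dots).
\]
By Bernstein's inequality, with probability at least $1-2e^{-u}$,
\[
\abs{\av f-\E f}\le C_p\bigl(\sqrt{Lbu/N}+bu/N\bigr).
\]
Take $u=C_pnL$, and let $z,v$ run through $N^{-C_p}$-nets. By Markov's inequality, $\av\bigl((1+\abs{g})^3\bigr)\le N^2$ with probability tending to $1$, and then $\av f$ is $N^{C_p}$-Lipschitz in $(z,v)$. So, with probability tending to $1$,
\begin{equation}\label{unif}
\abs{\av f-\E f}\le C_p\sqrt{\beta/L}\qquad\text{for all such $z$, $v$ and $f$.}
\end{equation}
Markov's inequality also gives, with probability tending to $1$,
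\begin{equation}\label{long}
\av\bigl((1+2\abs{g})^p\,\mathbf 1_{\abs{g}>2\sqrt n}\bigr)\le N^{-3}.
\end{equation}
Fix an injective $\Gamma$ satisfying \eqref{unif} and \eqref{long}.

\emph{The pinched part.} Let $\gamma=\E\abs{S}^p$ and $\Theta(z)=\gamma^{-1}\av\bigl(h(\ip{g}{z})\bigr)$. We have
\[
\gamma^{-1}\E h(\ip{g}{z})-\abs{z}^p=\gamma^{-1}\int\bigl(h(t)-\abs{t}^p\bigr)\frac{e^{-t^2/(2\abs{z}^2)}}{\sqrt{2\pi}\,\abs{z}}\,dt .
\]
For $\frac12\le\abs{z}\le3$, this function and its first two derivatives are at most $C_p/n$ in norm, by \eqref{h} and the choice of $\tau$ and $R$. In view of \eqref{unif}, the function $\Theta(z)-\abs{z}^p$ and its first two derivatives are at most $C_p(\sqrt{\beta/L}+1/n)$ on this shell.

Let $\varphi$ be $\frac12(\Theta^{2/p}-\abs{z}^2)$ multiplied by a fixed smooth radial function that equals $1$ on $\Omega$ and is supported in the shell. By the chain rule, $\varphi$ satisfies hypothesis (i) of Theorem~\ref{key} once $\beta$ is small and $N$ is large.

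\emph{The remainder.} On $\Omega$ define $r$ by
\[
\tfrac12\abs{z}^2+\varphi(z)+r(z)=\tfrac12(\gamma N)^{-2/p}\norm{\Gamma z}^2 .
\]
Since $\norm{\Gamma z}^p/N=\av\bigl(\abs{\ip{g}{z}}^p\bigr)$, it follows from \eqref{h} and \eqref{unif} that
\[
\abs{r(z)}\le C_p\bigl(\tau^2L+Y(z)\bigr),\qquad\text{where }Y(z)=\av\bigl(y(\ip{g}{z})\bigr).
\]
If $p<2$, then $\abs{r}\le C_pc_2/n\le1/(16n)$, and Theorem~\ref{key}(b) applies with $\delta=1/4$.

If $p\ge2$, take $\delta=1/(4\sqrt n)$. Let $x_i$ be the random points of Theorem~\ref{key}, and let $z\in\Omega$ be within $\delta$ of some $x_i-x_j$. By \eqref{long}, the indices $l$ with $\abs{g_l}>2\sqrt n$ contribute at most $N^{-3}$ to $Y(z)$. For the other indices $\abs{\ip{g_l}{z}}>R$ implies $\abs{\ip{g_l}{x_i-x_j}}>R-1$. So they contribute at most
\[
(5\sqrt n)^p\sum_{i<j}\frac1N\sum_{l:\,\abs{g_l}\le2\sqrt n}a_l\,\mathbf 1_{\abs{\ip{g_l}{x_i-x_j}}>R-1}.
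\]
By Theorem~\ref{key}(a), the expectation of this sum is at most $N^{C_p}e^{-cR^2}$, which is below $N^{-4}$ if $C_2$ is large. Hence there is a choice of the $x_i$ for which the sum is at most $N^{-3}$ and (b) holds. For this choice $\abs{r(z)}\le C_pL/N^2\le\delta/(4n)$ at all such $z$, so (b) applies to $r$.

In both cases we obtain $n+1$ points $\Gamma y_i$ that are equidistant in $X$.
\end{proof}

\section{Concluding remarks}
For $X=\ell_p^N$ the subspace $\Gamma\R^n$ in the last proof is uniformly distributed in the Grassmannian. So for fixed $p>2$, a random subspace of $\ell_p^N$ of dimension $\lfloor c_pN/(\log N)^{p/2+2}\rfloor$ satisfies Petty's conjecture exactly, with probability tending to $1$. Such subspaces are far from Euclidean, since $k(\ell_p^N)$ is of order $N^{2/p}$.

Our results fall short of the full conjecture. They also do not improve the lower bound of \cite{SV} for arbitrary norms, because Theorem~\ref{smooth} says little when $k(X)$ is small. Smoothness enters the proof of Theorem~\ref{key} through the Lipschitz dependence of $M(w,x)$ on $x$. We do not know whether the conjecture holds for all $X$ with $d(X,\ell_2^n)\le1+c$, or whether the logarithm in Theorem~\ref{pinched}(i) can be removed. A nearly linear bound for subspaces of $L_1$, where Theorem~\ref{Lpthm} gives the exponent $2/3$, would be a natural next step. For infinite equilateral sets in uniformly smooth spaces, see \cite{FOSS}.

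\begin{thebibliography}{99}

\bibitem{Ball} K. Ball, \emph{Volume ratios and a reverse isoperimetric inequality}, J. London Math. Soc. (2) \textbf{44} (1991), 351--359.

\bibitem{Barthe} F. Barthe, \emph{On a reverse form of the Brascamp--Lieb inequality}, Invent. Math. \textbf{134} (1998), 335--361.

\bibitem{Brass} P. Brass, \emph{On equilateral simplices in normed spaces}, Beitr\"age Algebra Geom. \textbf{40} (1999), 303--307.

\bibitem{Chalmers} L. R. Chalmers, \emph{Kusner's conjecture on equilateral sets is false}, arXiv:2608.14013.

\bibitem{Dekster} B. V. Dekster, \emph{Simplexes with prescribed edge lengths in Minkowski and Banach spaces}, Acta Math. Hungar. \textbf{86} (2000), 343--358.

\bibitem{Figiel} T. Figiel, \emph{On the moduli of convexity and smoothness}, Studia Math. \textbf{56} (1976), 121--155.

\bibitem{FLM} T. Figiel, J. Lindenstrauss and V. D. Milman, \emph{The dimension of almost spherical sections of convex bodies}, Acta Math. \textbf{139} (1977), 53--94.

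\bibitem{Frankl} N. Frankl, \emph{Large equilateral sets in subspaces of $\ell_\infty^n$ of small codimension}, arXiv:2005.04256.

\bibitem{FOSS} D. Freeman, E. Odell, B. Sari and Th. Schlumprecht, \emph{Equilateral sets in uniformly smooth Banach spaces}, arXiv:1305.6750.

\bibitem{Kirszbraun} M. D. Kirszbraun, \emph{\"Uber die zusammenziehende und Lipschitzsche Transformationen}, Fund. Math. \textbf{22} (1934), 77--108.

\bibitem{Kobos} T. Kobos, \emph{Equilateral dimension of some classes of normed spaces}, arXiv:1305.6288.

\bibitem{LL} J.-M. Lasry and P.-L. Lions, \emph{A remark on regularization in Hilbert spaces}, Israel J. Math. \textbf{55} (1986), 257--266.

\bibitem{LM} B. Laurent and P. Massart, \emph{Adaptive estimation of a quadratic functional by model selection}, Ann. Statist. \textbf{28} (2000), 1302--1338.

\bibitem{Lewis} D. R. Lewis, \emph{Finite dimensional subspaces of $L_p$}, Studia Math. \textbf{63} (1978), 207--212.

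\bibitem{LT} J. Lindenstrauss and L. Tzafriri, \emph{Classical Banach spaces II}, Springer, 1979.

\bibitem{Makeev} V. V. Makeev, \emph{Equilateral simplices in normed 4-space}, Zap. Nauchn. Sem. POMI \textbf{329} (2005), 88--91.

\bibitem{MS} V. D. Milman and G. Schechtman, \emph{Asymptotic theory of finite dimensional normed spaces}, Lecture Notes in Math. 1200, Springer, 1986.

\bibitem{Petty} C. M. Petty, \emph{Equilateral sets in Minkowski spaces}, Proc. Amer. Math. Soc. \textbf{29} (1971), 369--374.

\bibitem{Ramer} R. Ramer, \emph{On nonlinear transformations of Gaussian measures}, J. Funct. Anal. \textbf{15} (1974), 166--187.

\bibitem{SV} K. J. Swanepoel and R. Villa, \emph{A lower bound for the equilateral number of normed spaces}, Proc. Amer. Math. Soc. \textbf{136} (2008), 127--131.

\bibitem{Yang} K. Yang, \emph{Petty's equilateral-set conjecture in dimension five}, arXiv:2610.39967.

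\end{thebibliography}

\end{document}
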